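\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ex}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
{\Large A Short Proof Of Existence And Uniqueness Of The Stationary
Solution Of A Stochastic Differential Equation With Memory.\\}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

This note gives a short proof of Bakhtin's theorem \cite{bakhtin} on stationary
solutions of a stochastic differential equation whose drift depends on the whole
past. Such equations appear when the high modes of a randomly forced dissipative
PDE are expressed through the history of the low ones \cite{ems,el}.

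In \cite{bakhtin} and in its extension \cite{bm}, existence is proved by averaging
solutions of the Cauchy problem, and the identification of the limit is taken from
\cite{itonisio}. For uniqueness one shows that pasts with a common endpoint
generate equivalent laws of the future, compares the one-time distribution with
the Lebesgue measure, passes to ergodic solutions and applies Birkhoff's theorem.
The shortest route we know of in the later literature is through the asymptotic
coupling criteria of \cite{hms,gmr,ks}. They remove the comparison with the
Lebesgue measure. However, they need a Markov transition kernel, here on a space
of pasts, and they still rest on the ergodic decomposition, Birkhoff's theorem and
a choice of typical initial data.

Our proof uses no Cauchy problem, transition kernel, ergodic decomposition or
pointwise ergodic theorem. Given two stationary solutions $X$ and $Y$, we glue the
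past of $Y$ to the future of $X$ by an explicit formula. The glued process has a
law absolutely continuous with respect to that of $Y$, so its forward and backward
time averages have the same limit. The forward averages see only $X$ and the
backward ones only $Y$; hence $X$ and $Y$ have the same law. Existence comes from a
single weak limit of randomly shifted Euler schemes and needs no stochastic
calculus.

The separate ideas are not new. Comparing forward and backward averages is Hopf's
argument for geodesic flows \cite{hopf}; its use in place of the ergodic
decomposition is the main simplification offered here. Girsanov's theorem on the
whole half-line is the tool of \cite{ems,bakhtin}, and the estimate in
Lemma~\ref{energy} is essentially the one in \cite{bakhtin}. Bringing two solutions
together in finite time at the price of a change of measure is done in
\cite{atw,ers}. Lemma~\ref{ac} is a variant of classical absolute continuity
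theorems \cite[Chapter 7]{ls}, and we prove it in full. The random shift is
Krylov--Bogolyubov averaging, and Euler schemes were used to construct stationary
solutions in \cite{cp}. We now recall the setting and the theorem. The proof is in
Section~2 and quotes only textbook results.

Let $C$ and $C_-$ be the spaces of continuous $\Rd$-valued functions on $\R$ and on
$\R_-=(-\infty,0]$, with the topology of locally uniform convergence. For $x\in C$
let $\theta_tx=x(t+\cdot)$, and let $\pi_tx\in C_-$ be the restriction of
$\theta_tx$ to $\R_-$. Fix a continuous functional $a:C_-\to\Rd$, so that
$a(\pi_tx)$ is jointly continuous in $(t,x)$. We study the equation
\begin{equation}
dX(t)=a(\pi_tX)\,dt+dW(t).
\label{sde}
\end{equation}

Write $(X,W)$ for the coordinates on $C\times C$. A Borel probability measure $P$
on this space is a \emph{solution} of \eqref{sde} if under $P$:

(i) $W$ is a standard $d$-dimensional Wiener process on $\R$, with $W(0)=0$;

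(ii) for each $t\in\R$, the increments of $W$ on $[t,\infty)$ are independent of
the $\sigma$-algebra generated by $\pi_tX$ and the increments of $W$ on
$(-\infty,t]$;

(iii) for all $s<t$, almost surely,
$$
X(t)-X(s)=\int_s^ta(\pi_rX)\,dr+W(t)-W(s).
$$
A solution is \emph{stationary} if the joint law of $X$ and the increments of $W$
is shift invariant, that is, if $P$ is preserved by all the maps
$\Theta_s(x,w)=(\theta_sx,\ \theta_sw-w(s))$, $s\in\R$.

\begin{theorem}[Bakhtin \cite{bakhtin}]
Assume that there are constants $K,\lambda,C_2,C_3>0$ and $C_1\ge0$ such that for
all $x,y\in C_-$
\begin{gather}
|a(x)-a(y)|\le K\int_{-\infty}^0e^{\lambda s}|x(s)-y(s)|\,ds
\quad\text{if } x(0)=y(0),
\label{lip}\\
(a(x),x(0))\le C_1-C_2|x(0)|^2,
\label{diss}\\
|a(x)|\le C_3|x(0)|,
\label{lin}
\end{gather}
where \eqref{lip} is void if the integral diverges. Then \eqref{sde} has a
stationary solution. Exactly one stationary solution has the property that almost
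surely
\begin{equation}
|X(t)|\le K'e^{\lambda'|t|},\quad t\le0,
\label{growth}
\end{equation}
with some $K'<\infty$ and $\lambda'\in(0,\lambda)$ that may depend on the path.
\end{theorem}

\section{Proof of the main result.}

We begin with existence, which uses only \eqref{diss} and \eqref{lin}. Take $h>0$
so small that $C_3^2h\le C_2$ and $C_2h\le1$. Let $B$ be a standard Wiener process
on $\R$. Define the Euler scheme $\xi$ by $\xi=B$ on $\R_-$ and
$$
\xi(t+r)=\xi(t)+r\,a(\pi_t\xi)+B(t+r)-B(t),\qquad t=0,h,2h,\dots,\quad 0\le r\le h.
$$
Put $M=(2C_1+d)/C_2$. The increment of $B$ is independent of $\pi_t\xi$, so
\eqref{diss} and \eqref{lin} give
\begin{align*}
\E|\xi(t+r)|^2&\le(1-2C_2r+C_3^2r^2)\,\E|\xi(t)|^2+(2C_1+d)r\\
&\le(1-C_2r)\,\E|\xi(t)|^2+C_2rM.
\end{align*}
Since $\xi(0)=0$, induction yields $\E|\xi(t)|^2\le M$ for all $t\ge0$.

Let $U$ be uniform on $[0,1/h]$ and independent of $B$, and let $Q_h$ be the law of
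$\Theta_U(\xi,B)$. This measure has four properties.

\smallskip
(a) It satisfies (i), and it satisfies (ii) for $t=0$. Indeed, both hold
conditionally on $U$, and the conditional law of $W$ does not depend on $U$.

\smallskip
(b) Under $Q_h$ the process $V=X-W$ satisfies
$$
\E|V(0)|^2\le M,\qquad \E|V(t)-V(s)|^2\le C_3^2M(t-s)^2,\quad s,t\in\R.
$$
Indeed, $V(0)$ is distributed as $\xi(U)$, and $\xi-B$ is piecewise linear with
slopes whose second moments are at most $C_3^2M$ by \eqref{lin}.

\smallskip
(c) $|Q_h(\Theta_s^{-1}A)-Q_h(A)|\le h|s|$ for every Borel set $A$, because
$\Theta_s\Theta_U=\Theta_{U+s}$ and the same bound holds for the laws of $U+s$ and
$U$.

\smallskip
(d) For $t>0$ and $\delta\ge h$, $Q_h$-almost surely
\begin{equation}
\Bigl|V(t)-V(0)-\int_0^ta(\pi_sX)\,ds\Bigr|
\le t\max_{\substack{0\le s\le t\\ 0\le r\le\delta}}
|a(\pi_{s-r}X)-a(\pi_sX)|,
\label{defect}
\end{equation}
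because the slope of $V$ at a time $s\ge0$ equals $a(\pi_{s-r}X)$ for some
$r\in[0,h]$.

\smallskip
By Kolmogorov's criterion \cite[Theorem 12.3]{bil}, continuous processes obeying
the bounds in (b) have tight laws. The law of $W$ does not depend on $h$. Hence
$Q_h$ converges weakly to a probability measure $P$ along some sequence $h\to0$.
Weak limits preserve the law of $W$ and independence, so $P$ has property (a).
Since $\Theta_s$ is continuous, (c) shows that it preserves $P$. Both sides of
\eqref{defect} are continuous on $C\times C$, so \eqref{defect} defines a closed
set and holds $P$-almost surely for each $\delta>0$. Letting $\delta\to0$ gives
(iii) for $s=0$. Shift invariance extends (ii) and (iii) to all times. Thus $P$ is
a stationary solution.

\begin{lemma}
The solution $P$ has the property \eqref{growth}.
\end{lemma}

\begin{proof}
By (b), Fatou's lemma and stationarity, $\E_P|X(t)|^2\le M$ for all $t$. Then (iii)
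and \eqref{lin} give $c=\E_P\max_{[0,1]}|X|<\infty$. Therefore, for any
$\lambda'>0$,
\[
\E_P\sup_{t\le0}e^{-\lambda'|t|}|X(t)|\le c\sum_{n\ge0}e^{-\lambda'n}<\infty.
\qedhere
\]
\end{proof}

We pass to uniqueness, which uses only \eqref{lip}. Take two stationary solutions
with the property \eqref{growth} and realize them as independent pairs $(X,W)$ and
$(Y,W')$. Let $(\F_t)_{t\ge0}$ be the usual augmentation of the filtration
generated by these four processes on $(-\infty,t]$. By (ii), both $W$ and $W'$ are
$(\F_t)$-Wiener processes on $[0,\infty)$. Glue the past of $Y$ to the future of
$X$:
$$
Z(t)=\begin{cases}
Y(t),& t\le0,\\
X(t)+(1-t)\,(Y(0)-X(0)),& 0\le t\le1,\\
X(t),& t\ge1.
\end{cases}
$$

\begin{lemma}\label{energy}
For $t\ge0$ we have $dZ(t)=(a(\pi_tZ)+u(t))\,dt+dW(t)$, where $u$ is progressively
measurable and $\int_0^\infty|u(t)|^2dt<\infty$ almost surely.
\end{lemma}

\begin{proof}
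The equation holds with
$$
u(t)=a(\pi_tX)-a(\pi_tZ)-(Y(0)-X(0))\one_{\{t<1\}}.
$$
By continuity, each path of $u$ is bounded on $[0,1]$. For $t\ge1$ we have
$Z(t)=X(t)$, and \eqref{lip} gives
$$
|u(t)|\le Ke^{-\lambda t}\int_{-\infty}^1e^{\lambda s}|X(s)-Z(s)|\,ds.
$$
The integral is almost surely finite because $X$ and $Y$ satisfy \eqref{growth}.
\end{proof}

For a progressively measurable process $b$ write
$$
\Ex_T(b)=\exp\Bigl\{-\int_0^T(b,dW)-\frac12\int_0^T|b|^2dt\Bigr\}.
$$
We use Girsanov's theorem in its basic form \cite[Chapter VIII]{ry}: if
$\int_0^T|b|^2dt$ is bounded by a constant, then $\Ex_T(b)$ is the density of a
probability measure which agrees with the original one on $\F_0$ and makes
$W(t)+\int_0^tb\,ds$ an $(\F_t)$-Wiener process on $[0,T]$.

\begin{lemma}\label{ac}
The law of $Z$ on $C$ is absolutely continuous with respect to the law $\mu$ of
$Y$.
\end{lemma}

\begin{proof}
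Fix $T>0$ and let $\Cc_T$ be the $\sigma$-algebra on $C$ generated by $x(t)$,
$t\le T$. Let $\nu$ be the law of the path $\pi_0Y$ continued after time $0$ by
independent Wiener increments. Put $b(t)=a(\pi_tZ)+u(t)$. For every
$\Cc_T$-measurable $G\ge0$,
\begin{equation}
\E\bigl[G(Z)\,\Ex_T(b)\bigr]\le\int G\,d\nu.
\label{gir}
\end{equation}
To see this, set the drift $b$ of $Z$ to zero from the moment when
$\int_0^t|b|^2ds$ reaches $n$. For the modified pair $(Z,b)$, Girsanov's theorem
gives \eqref{gir} with equality. Almost surely the modification changes nothing up
to time $T$ once $n$ is large, so \eqref{gir} follows from Fatou's lemma.

Consider the $\Cc_T$-measurable functional
$$
L(x)=\exp\Bigl\{\int_0^T(a(\pi_tx),dx(t))-\frac12\int_0^T|a(\pi_tx)|^2dt\Bigr\}.
$$
The first integrand is continuous and adapted, so its left Riemann sums converge in
probability under $\nu$, under $\mu$ and under the law of $Z$. We define the
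integral as the limit along a subsequence that converges almost surely under all
three, and as $0$ where there is no limit. Under $\nu$, $L$ is the value at time
$T$ of a positive local martingale started at $1$, so $\int L\,d\nu\le1$.

Substituting $dZ=b\,dt+dW$ gives $L(Z)\,\Ex_T(b)=\Ex_T(u)$. Hence \eqref{gir} with
$G=\one_AL$ reads
\begin{equation}
\E\bigl[\one_A(Z)\,\Ex_T(u)\bigr]\le\int_AL\,d\nu,\qquad A\in\Cc_T.
\label{dom}
\end{equation}
The same argument with $(Y,W',0)$ in place of $(Z,W,u)$ gives
$\mu(A)\le\int_AL\,d\nu$. This holds for the complement of $A$ too, and
$\int L\,d\nu\le1$, so it is an equality. Thus the right side of \eqref{dom} is
$\mu(A)$.

Now let $\rho=\inf_{T\ge0}\Ex_T(u)\le1$. A continuous local martingale with almost
surely finite total quadratic variation converges almost surely
\cite[Chapter IV]{ry}, so Lemma~\ref{energy} shows that $\rho>0$ almost surely. By
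\eqref{dom},
$$
\E\bigl[\rho\,\one_A(Z)\bigr]\le\mu(A)
$$
for all $A$ in the algebra $\bigcup_T\Cc_T$, and by the monotone class theorem for
all Borel $A$. Therefore $\mu(A)=0$ implies that $Z\notin A$ almost surely.
\end{proof}

It remains to compare the two directions of time. Let $F$ be a bounded measurable
functional on $C$ that depends only on the path on $[-m,m]$, where
$m\in\mathbb N$, and put
$$
D_n=\frac1n\sum_{k=m+1}^{m+n}\bigl(F\circ\theta_k-F\circ\theta_{-k}\bigr).
$$
For $k\ge m+1$ we have $F(\theta_kZ)=F(\theta_kX)$ and
$F(\theta_{-k}Z)=F(\theta_{-k}Y)$. Since $X$ and $Y$ are stationary,
\begin{equation}
\E D_n(Z)=\E F(X)-\E F(Y)\quad\text{for every } n.
\label{key}
\end{equation}
Von Neumann's theorem \cite{halmos} states that the Ces\`aro averages of the powers
of a unitary operator converge strongly to the orthogonal projection onto its fixed
vectors. The operator $f\mapsto f\circ\theta_1$ is unitary on $L^2(\mu)$ and has
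the same fixed vectors as its inverse. Hence $D_n\to0$ in $L^2(\mu)$, and by
Lemma~\ref{ac}, $D_n(Z)\to0$ in probability. As $|D_n|\le2\sup|F|$, the left side
of \eqref{key} tends to $0$, so $\E F(X)=\E F(Y)$.

Thus $X$ and $Y$ have the same law. By (iii), $W(t)=X(t)-X(0)-\int_0^ta(\pi_sX)\,ds$
for all $t\in\R$, and $W'$ is the same function of $Y$. So $(X,W)$ and $(Y,W')$
have the same law, and Theorem~1 follows. \qed

\end{document}
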